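\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Add}{Add}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Foreman's principle for closed forcing of arbitrary size]{Foreman's maximality principle and closed forcing notions of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foreman's maximality principle requires every non-trivial forcing notion to add a real or to collapse a cardinal. Golshani and Hayut showed that, consistently, for all uncountable $\kappa$, every $\kappa$-closed forcing of size at most $2^{<\kappa}$ collapses a cardinal. We extend their theorem to forcing notions of arbitrary size. From the same large cardinal we obtain a model in which every c.c.c.\ forcing adds a real and, for all uncountable $\kappa$, every $\kappa$-closed forcing which adds a new $2^{<\kappa}$-sequence of ordinals collapses $2^{<\kappa}$. The proof rests on a covering theorem and a collapsing theorem for closed forcing, both proved in $ZFC$.
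\end{abstract}
\maketitle

\section{Introduction}

According to Foreman's maximality principle \cite{FMS}, a non-trivial forcing notion which adds no reals must collapse a cardinal. Its consistency is an open problem. Golshani and Hayut \cite{GH} proved the consistency of each of the following two instances, the second from an $\aleph_{\kappa^{++}}$-strong cardinal $\kappa$.
\begin{enumerate}
\item Every c.c.c.\ forcing notion adds a real.
\item For all uncountable cardinals $\kappa$, each $\kappa$-closed forcing notion of size at most $2^{<\kappa}$ collapses a cardinal.
\end{enumerate}
Our subject is the following statement, in which the forcing may have any size.
\begin{enumerate}
\item[(3)] For all uncountable cardinals $\kappa$, each $\kappa$-closed forcing notion which adds a new $2^{<\kappa}$-sequence of ordinals collapses $2^{<\kappa}$.
\end{enumerate}
A generic filter for a forcing of size at most $2^{<\kappa}$ is coded by such a sequence, so $(3)$ implies $(2)$. We prove, from the large cardinal used in \cite{GH}, that $(1)$ and $(3)$ can hold together, even with strategic closure in place of closure (Theorem \ref{main}).

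The main step is a theorem of $ZFC$: if a $(\mu+1)$-strategically closed forcing adds a new $\rho$-sequence of ordinals, then $(2^\mu)^V$ has size at most $\rho$ in the extension (Theorem \ref{collapse}). For forcing notions of size $2^\mu$ this follows from the proof of \cite[Lemma 3.3]{GH}, as observed by Golshani and Mohammadpour \cite{GM}; for $\mu=\aleph_0$ see also the base tree theorem of Balcar, Doucha and Hru\v{s}\'ak \cite{BDH}. That proof lists all the conditions in order type $2^\mu$, so it does not apply to larger forcing notions. We replace the list by two arguments. The first uses pcf scales and gives a covering theorem for $\aleph_1$-closed forcing (Theorem \ref{cover}). The second uses club guessing to read the subsets of $\mu$ off a new branch through a small tree. The cardinal arithmetic of our model is taken from \cite{GH}.

After \cite{GH}, Golshani and Shelah \cite{GS} obtained the case $\kappa=\aleph_1$ of $(2)$ together with $2^{\aleph_0}=\aleph_2$, again for forcing notions of size continuum. Extending work of Todorcevic \cite{T} on $\aleph_1$, they also produced a model in which every forcing that adds a fresh subset of $\aleph_2$ collapses $\aleph_2$ or $\aleph_3$. Results of the latter kind need no closure, but they treat one cardinal at a time.

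In the last section we show that the version of $(3)$ for $\kappa$-sequences is equivalent to a statement of cardinal arithmetic, and we discuss longer sequences. We do not settle Foreman's principle itself, or its restriction to the class of all $\aleph_1$-closed forcing notions.

Forcing notions are assumed to be separative and atomless, and $q\leq p$ means that $q$ is stronger. Cardinalities, cofinalities and cardinal arithmetic are computed in $V$ unless we say otherwise. In the game of length $\alpha$ on $\PP$, two players build a decreasing sequence $\langle p_\xi:\xi<\alpha\rangle$ with $p_0=1_\PP$. Odd moves at odd stages, Even moves at even stages (limits included), and Even wins if he can always move. We call $\PP$ \emph{$\alpha$-strategically closed} if Even has a winning strategy, and \emph{${<}\kappa$-strategically closed} if this holds for all $\alpha<\kappa$. Every $\kappa$-closed forcing is ${<}\kappa$-strategically closed. If $\mu$ is an infinite cardinal, a $(\mu+1)$-strategically closed forcing is $(\omega+1)$-strategically closed, is proper, and adds no $\mu$-sequences of elements of $V$.

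Given a winning strategy $\Sigma$ for the game of length $\mu+1$, a \emph{position} is a partial or complete play $u$ which follows $\Sigma$ and has a last move $\bar u$, made by Even. If $u$ is not complete and $r\leq\bar u$, then $u*r$ is the position reached when Odd plays $r$ and $\Sigma$ answers. This operation can be repeated $\mu$ times, with $\Sigma$ moving at limits, and the last move of the resulting play is below all the conditions used.

\section{A covering theorem for $\aleph_1$-closed forcing notions}

This section is devoted to the following result.

\begin{theorem}\label{cover}
Let $\PP$ be $(\omega+1)$-strategically closed and let $G$ be $\PP$-generic over $V$. Suppose that $\rho$ is an infinite cardinal of $V[G]$ and that $g\colon\rho\to\On$ belongs to $V[G]$.
\begin{enumerate}
\item[(a)] There is $Y\in V$ such that $\ran(g)\subseteq Y$ and $V[G]\models|Y|\leq\rho^{\aleph_0}$.
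\item[(b)] Assume that $\rho$ is regular and that $g\rest i\in V$ for all $i<\rho$. Then either there is $Y\in V$ such that $\ran(g)\subseteq Y$ and $V\models|Y|\leq\rho^{\aleph_0}$, or $((\rho^{\aleph_0})^+)^V$ has size $\rho$ in $V[G]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Prikry forcing shows that \textup{(a)} can fail for a forcing which adds no reals and preserves all cardinals.
\end{remark}

The proof is divided into four lemmas. The first is well known. We write $S^\theta_\eta$ for $\{\alpha<\theta:\cf(\alpha)=\eta\}$.

\begin{lemma}\label{cof}
Let $\PP$ and $G$ be as in Theorem \ref{cover}, and let $\theta$ be regular and uncountable in $V$. Then $V[G]\models|\theta|=\cf(\theta)$.
\end{lemma}
\begin{proof}
In $V$, split $S^\theta_\omega$ into $\theta$ disjoint stationary sets. In $V[G]$ the cofinality of $\theta$ is uncountable, and by properness these sets are still stationary. So a club of order type $\cf^{V[G]}(\theta)$ meets all of them.
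\end{proof}

Let $\vec\gamma=\langle\gamma_n:n<\omega\rangle$ be a sequence of limit ordinals. A \emph{$\vec\gamma$-tree} is a non-empty set $W$ of finite sequences, closed under initial segments, such that for every $s\in W$ the set $\{\xi:s^\frown\xi\in W\}$ is an unbounded subset of $\gamma_{|s|}$. We colour the branches of such trees by their rank in a scale. For an earlier use of pcf theory to prove that a forcing collapses cardinals, see Kojman and Shelah \cite{KS}.

\begin{lemma}\label{colour}
Suppose that $\theta$ is regular and uncountable, and that $\cf(\gamma_n)\geq\theta$ for all $n$. There is $c\colon\prod_n\gamma_n\to\theta$ which takes every value on the branches of every $\vec\gamma$-tree.
\end{lemma}
\begin{proof}
For an infinite $B\subseteq\omega$, write $f<_Bf'$ if $f(n)<f'(n)$ for all but finitely many $n\in B$. We first find $B$, a regular $\lambda\geq\theta$, and a sequence $\vec f=\langle f_\alpha:\alpha<\lambda\rangle$ which is increasing and cofinal in $(\prod_n\gamma_n,<_B)$. For this purpose we may replace each $\gamma_n$ by its cofinality. If these cofinalities have a constant value $\lambda$ on an infinite set $B$, use the functions which are constant on $B$. Otherwise they are strictly increasing on an infinite set. Let $A$ be the set of their values there, and let $\lambda$ be the least member of $\pcf(A)$ above $\sup A$. Then $J_{<\lambda}[A]$ is the ideal of finite sets. By pcf theory (\cite{Sh}, \cite{AM}), there is $A'\in J_{\leq\lambda}[A]\setminus J_{<\lambda}[A]$, and $\prod A'/J_{<\lambda}[A]$ has true cofinality $\lambda$. This gives $B$ and $\vec f$.

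For $x\in\prod_n\gamma_n$ let $\rk(x)$ be the least $\alpha$ with $x<_Bf_\alpha$. Fix disjoint stationary sets $S_\zeta\subseteq S^\lambda_\omega$ for $\zeta<\theta$. Put $c(x)=\zeta$ if $\rk(x)\in S_\zeta$, and $c(x)=0$ if there is no such $\zeta$.

Let $W$ be a $\vec\gamma$-tree and let $\zeta<\theta$. Take a large regular $\chi$ and $N\prec H(\chi)$ such that $W,B,\vec\gamma,\vec f\in N$ and $N\cap\lambda$ is an ordinal $\delta\in S_\zeta$. Let $\langle\alpha_k:k<\omega\rangle$ be increasing and cofinal in $\delta$. We look for a branch of $W$ of rank $\delta$.

For a branch $x$ of $W$, $m<\omega$ and $\alpha<\lambda$, let $x^{m,\alpha}$ be the branch which agrees with $x$ below $m$ and, at each $n\geq m$, takes the least value above $f_\alpha(n)$ that $W$ allows. We choose branches $x_k\in N$ and integers $m_0<m_1<\cdots$. Let $x_0\in N$ be any branch of $W$. Given $x_k$, put
\[
y_k(n)=\sup_{m<\omega}x_k^{m,\alpha_k}(n).
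\]
Each $\gamma_n$ has uncountable cofinality, so $y_k\in N\cap\prod_n\gamma_n$. Hence $\rk(y_k)<\delta$ and $y_k<_Bf_\delta$. Choose $m_k$ so large that for all $n\in B\setminus m_k$ and all $j\leq k$,
\[
y_k(n)<f_\delta(n)\quad\text{and}\quad f_{\alpha_j}(n)\leq f_{\alpha_k}(n).
\]
Let $x_{k+1}=x_k^{m_k,\alpha_k}$, which is in $N$.

Now $x=\bigcup_k x_k\rest m_k$ is a branch of $W$. If $n\in B\cap[m_k,m_{k+1})$ and $j\leq k$, then $x(n)=x_{k+1}(n)$, and so
\[
f_{\alpha_j}(n)\leq f_{\alpha_k}(n)<x(n)\leq y_k(n)<f_\delta(n).
\]
Thus $f_\alpha<_Bx<_Bf_\delta$ for all $\alpha<\delta$. Therefore $\rk(x)=\delta$ and $c(x)=\zeta$.
\end{proof}

The next lemma is a case of the partition theorem for trees of Rubin and Shelah \cite{RS}. We include its short proof.

\begin{lemma}\label{homog}
Suppose that $|Z|^{\aleph_0}<\theta$, and that $\gamma(z)$ is an ordinal of cofinality at least $\theta$ for each $z\in Z$, where $\theta$ is regular. Let $U$ be a non-empty tree of finite sequences, and let $\ell\colon U\to Z$ be such that for each $s\in U$ the set $\{\xi:s^\frown\xi\in U\}$ is an unbounded subset of $\gamma(\ell(s))$. Then there are $e\in{}^\omega Z$ and a $\langle\gamma(e(n)):n<\omega\rangle$-tree $W\subseteq U$ such that $\ell(s)=e(|s|)$ for all $s\in W$.
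\end{lemma}
\begin{proof}
For $e\in{}^\omega Z$, let $U^0_e$ be the set of $s\in U$ such that $\ell(s\rest n)=e(n)$ for all $n\leq|s|$. Let $U_e^{\alpha+1}$ be the set of $s\in U_e^\alpha$ for which $\{\xi:s^\frown\xi\in U_e^\alpha\}$ is unbounded in $\gamma(\ell(s))$, and take intersections at limits. Let $U_e^\infty$ be the eventual value. If $\emptyset\in U_e^\infty$ for some $e$, then the nodes all of whose initial segments lie in $U_e^\infty$ form the required tree.

Suppose there is no such $e$. For $s\in U\setminus U_e^\infty$ let $o_e(s)$ be the least $\alpha$ with $s\notin U_e^\alpha$; it is zero or a successor. Consider a node $s$ which lies in no $U_e^\infty$. For each $e$ with $o_e(s)=\alpha+1$, the set $\{\xi:s^\frown\xi\in U_e^\alpha\}$ is bounded in $\gamma(\ell(s))$. There are fewer than $\theta$ sequences $e$, so $s$ has an immediate successor $s'$ beyond all these bounds. Then $o_e(s')<o_e(s)$ whenever $o_e(s)>0$, and $o_e(s')=0$ whenever $o_e(s)=0$.

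Repeating this step from the root gives a branch $x$ of $U$. Let $e(n)=\ell(x\rest n)$. Then $o_e(x\rest n)$ is never zero, so these ordinals decrease strictly, a contradiction.
\end{proof}

We now show that a failure of covering lets us read large ordinals off countable pieces of $g$. The functions $h_Y$ below are borrowed from Shelah's construction of exact upper bounds \cite{Sh}.

\begin{lemma}\label{decode}
Let $\PP,G,\rho,g$ be as in Theorem \ref{cover}. Let $\theta>\rho$ be regular, with $\nu^{\aleph_0}<\theta$ for all $\nu<\theta$. Assume that $\ran(g)$ is not contained in any $Y\in V$ with $|Y|<\theta$. Then there is a family $\langle(\iota_e,c_e):e\in E\rangle\in V$ such that:
\begin{enumerate}
\item[(i)] $|E|<\theta$, each $\iota_e$ is in ${}^\omega\rho$, and each $c_e$ is a function into $\theta$;
\item[(ii)] for every $\zeta<\theta$ there is $e\in E$ with $g\circ\iota_e\in\dom(c_e)$ and $c_e(g\circ\iota_e)=\zeta$.
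\end{enumerate}
\end{lemma}
\begin{proof}
Fix an ordinal $\Omega\supseteq\ran(g)$, and let $\mathcal Y$ be the set of all $Y\in V$ such that $\Omega\in Y\subseteq\Omega+1$ and $|Y|<\theta$. For $Y\in\mathcal Y$ and $i<\rho$ put $h_Y(i)=\min(Y\setminus g(i))$. We claim that some $Y\in\mathcal Y$ has the following property.
\begin{itemize}
\item[$(*)$] If $Y\subseteq Y'\in\mathcal Y$, then $g(i)<h_{Y'}(i)=h_Y(i)$ for some $i<\rho$.
\end{itemize}
Otherwise we can choose $Y_0\subseteq Y_1\subseteq\cdots$ in $\mathcal Y$ so that for all $n$ and $i$, either $g(i)\in Y_{n+1}$ or $h_{Y_{n+1}}(i)<h_{Y_n}(i)$. Then $\ran(g)\subseteq\bigcup_nY_n$. As $\PP$ adds no $\omega$-sequences, $\langle Y_n:n<\omega\rangle\in V$, and so $\bigcup_nY_n\in\mathcal Y$. This contradicts our assumption.

Fix such a $Y$, and a condition $p\in G$ which forces $\dot g\colon\rho\to\Omega$ and $(*)$. Work in $V$. Let
\[
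Z=\rho\times\{\gamma\in Y:\cf(\gamma)\geq\theta\},
\]
and for $q\leq p$ let $A(q,i)$ be the set of $\xi$ such that some $r\leq q$ forces $\dot g(i)=\xi$.

\begin{claim}\label{unbounded}
For every $q\leq p$ there is $(i,\gamma)\in Z$ such that $A(q,i)\cap\gamma$ is unbounded in $\gamma$.
\end{claim}
\begin{proof}
Suppose not. Form $Y'$ by adding to $Y$ the ordinals $\sup(A(q,i)\cap\gamma)$ for $(i,\gamma)\in Z$, and also a cofinal subset of $\gamma$ of size $\cf(\gamma)$ for each $\gamma\in Y$ with $\cf(\gamma)<\theta$. (If $\gamma$ is a successor, we add its predecessor.) Then $Y'\in\mathcal Y$. The condition $q$ forces that whenever $\dot g(i)<h_Y(i)$, the set $Y'$ meets the interval $[\dot g(i),h_Y(i))$, so that $h_{Y'}(i)<h_Y(i)$. This contradicts $(*)$.
\end{proof}

Let $E={}^\omega Z$; then $|E|<\theta$. For $e=\langle(i_n,\gamma_n):n<\omega\rangle\in E$ let $\iota_e(n)=i_n$, and let $c_e\colon\prod_n\gamma_n\to\theta$ be given by Lemma \ref{colour}. To prove (ii) by density, fix $q\leq p$ and $\zeta<\theta$, and a winning strategy for the game of length $\omega+1$.

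We build a tree $U$, with a position $u_s$ and a label $\ell(s)\in Z$ for each $s\in U$. Start with $u_\emptyset=\langle1_\PP\rangle*q$. Given $u_s$, apply Claim \ref{unbounded} to $\bar u_s$ to get $\ell(s)=(i,\gamma)$. Put $s^\frown\xi$ in $U$ exactly when $\xi\in A(\bar u_s,i)\cap\gamma$, and in that case let $u_{s^\frown\xi}=u_s*r$ for some $r\leq\bar u_s$ forcing $\dot g(i)=\xi$.

Take $e$ and $W\subseteq U$ from Lemma \ref{homog}, and a branch $x$ of $W$ with $c_e(x)=\zeta$. The positions $u_{x\rest n}$ form a single play, so the strategy provides a lower bound for their last moves. This bound extends $q$ and forces $\dot g\circ\iota_e=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
(a) Let $\theta=((\rho^{\aleph_0})^+)^{V[G]}$. Then $\theta$ is regular in $V$. For $\nu<\theta$ the set $({}^\omega\nu)^V$ has size less than $\theta$ in $V[G]$, hence also in $V$. If (a) failed, Lemma \ref{decode} would give, in $V[G]$, a map from a subset of $E$ onto $\theta$. This is impossible, since $|E|<\theta$ and $\theta$ is a cardinal of $V[G]$.

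(b) Suppose that the first alternative fails. Then $g\notin V$, so $\rho$ is uncountable. Apply Lemma \ref{decode} with $\theta=((\rho^{\aleph_0})^+)^V$. For $\delta<\rho$ let
\[
K_\delta=\{c_e(g\circ\iota_e):e\in E,\ \ran(\iota_e)\subseteq\delta,\ g\circ\iota_e\in\dom(c_e)\}.
\]
This set is computed in $V$ from $g\rest\delta$, and has size less than $\theta$ there. Hence it is bounded in $\theta$. Since $\rho$ is regular and uncountable, $\theta=\bigcup_{\delta<\rho}K_\delta$. So $\cf^{V[G]}(\theta)\leq\rho$, and Lemma \ref{cof} gives the second alternative.
\end{proof}

\section{Every $\mu^+$-closed forcing which adds a short sequence collapses $2^\mu$}

Here we prove the collapsing theorem behind statement $(3)$. It makes no assumption on the size of the forcing or on cardinal arithmetic.

\begin{theorem}\label{collapse}
Let $\mu$ be an infinite cardinal, let $\PP$ be $(\mu+1)$-strategically closed, and let $G$ be $\PP$-generic over $V$. Let $\rho$ be the least length of a sequence of ordinals in $V[G]\setminus V$. Then $(2^\mu)^V$ has size at most $\rho$ in $V[G]$.
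\end{theorem}

\begin{remark}
For example, every $\aleph_1$-closed forcing which adds a new $\omega_1$-sequence of ordinals forces $CH$.
\end{remark}

We fix some notation for the proof. Let $\tau\colon\rho\to\Omega$ be a new sequence, where $\Omega$ is an ordinal. By minimality, every sequence of elements of $V$ of length less than $\rho$ is in $V$. It follows that $\rho$ is regular in $V[G]$, as otherwise $\tau$ would be the union of such a sequence. Also $\rho>\mu$. Put $\lambda=2^\mu$. We may assume that $\rho<\lambda$.

Let $p\in G$ force that $\dot\tau\colon\rho\to\Omega$ is not in $V$ and that its proper initial segments are in $V$. For $q\leq p$ let
\[
T_q=\{t\in{}^{<\rho}\Omega:\text{some }r\leq q\text{ forces }t\subseteq\dot\tau\},
\]
and let $X=\{\tau\rest i:i<\rho\}$. Our first lemma is the splitting construction from \cite[Lemma 3.3]{GH}.

\begin{lemma}\label{wide}
For every $q\leq p$, the tree $T_q$ has $\lambda$ pairwise incomparable elements. Consequently, if $X\subseteq T\in V$, then $|T|\geq\lambda$.
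\end{lemma}
\begin{proof}
Define positions $u_s$ for $s\in{}^{\leq\mu}2$, starting with $u_\emptyset=\langle1_\PP\rangle*q$ and following the strategy at limits. If $s$ has length less than $\mu$, choose $i_s<\rho$ and $r_0,r_1\leq\bar u_s$ which force different values for $\dot\tau(i_s)$. Let $u_{s^\frown k}=u_s*r_k$ for $k<2$.

For $f\in{}^\mu2$ pick $t_f\in T_{\bar u_f}$ of length $\sup_{\alpha<\mu}(i_{f\rest\alpha}+1)<\rho$. If $f$ and $f'$ split at $s$, then $t_f(i_s)\neq t_{f'}(i_s)$. This proves the first assertion. For the second, some $q\leq p$ forces $\dot X\subseteq T$, and then $T_q\subseteq T$.
\end{proof}

When $2^{<\mu}>\mu$ there may be too many copies of ${}^{<\mu}2$ to diagonalize against, even inside a tree of size $\lambda$. We therefore pass to trees of height $\omega$. For an infinite cardinal $\nu<\rho$, a \emph{$\nu$-scheme} is a map $\pi\colon{}^{<\omega}\nu\to T_p$ such that for each $s$, the nodes $\pi(s^\frown\xi)$, $\xi<\nu$, are pairwise incomparable extensions of $\pi(s)$. Put
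\[
[\pi]=\Big\{\bigcup_{n<\omega}\pi(x\rest n):x\in{}^\omega\nu\Big\}.
\]
This set has size $\nu^{\aleph_0}$, and the lengths of its members are bounded below $\rho$.

\begin{lemma}\label{scheme}
For every $q\leq p$ and every infinite cardinal $\nu<\rho$ there is a $\nu$-scheme $\pi$ with $[\pi]\subseteq T_q$.
\end{lemma}
\begin{proof}
We define $\pi(s)$ together with a position $u_s$ such that $\bar u_s\Vdash\pi(s)\subseteq\dot\tau$. Let $\pi(\emptyset)=\emptyset$ and $u_\emptyset=\langle1_\PP\rangle*q$. Given $u_s$, use Lemma \ref{wide} to choose pairwise incomparable nodes $\pi(s^\frown\xi)\in T_{\bar u_s}$ for $\xi<\nu$. They are all comparable with $\pi(s)$, so they all extend it. Let $u_{s^\frown\xi}=u_s*r$, where $r\leq\bar u_s$ forces $\pi(s^\frown\xi)\subseteq\dot\tau$. For each $x\in{}^\omega\nu$ the conditions $\bar u_{x\rest n}$ have a lower bound, which witnesses that $\bigcup_n\pi(x\rest n)\in T_q$.
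\end{proof}

Theorem \ref{cover} will reduce the problem to the case $|T_p|=\rho^{\aleph_0}=\lambda$. The next two lemmas handle this case. The first is a diagonalization as in \cite{GH}, over schemes instead of conditions.

\begin{lemma}\label{near}
If $|T_p|=\rho^{\aleph_0}=\lambda$ and $\rho\leq\mu^{+3}$, then $\lambda$ has size $\rho$ in $V[G]$.
\end{lemma}
\begin{proof}
By Hausdorff's formula $\lambda=\rho^{\aleph_0}=\rho\cdot\mu^{\aleph_0}$, so $\mu^{\aleph_0}=\lambda$. Thus $|[\pi]|=\lambda$ for each $\mu$-scheme $\pi$, while the number of $\mu$-schemes is at most $\lambda^\mu=\lambda$. By a recursion of length $\lambda$, choose distinct $t_{\pi,\zeta}\in[\pi]$ for all $\mu$-schemes $\pi$ and all $\zeta<\lambda$. Define $F(t_{\pi,\zeta})=\zeta$. By Lemma \ref{scheme}, $F$ takes every value below $\lambda$ on every $T_q$. By density, $F$ maps $X\cap\dom(F)$ onto $\lambda$.
\end{proof}

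For larger $\rho$ we use Shelah's club guessing theorem (\cite{Sh}, \cite{AM}): if $\eta$ and $\sigma$ are regular and $\eta^+<\sigma$, then there is $\langle C_\beta:\beta\in S^\sigma_\eta\rangle$ such that each $C_\beta$ is a club in $\beta$ of order type $\eta$, and every club in $\sigma$ contains some $C_\beta$. We transfer it to larger cardinals along a chain of elementary submodels, as in Shelah's construction of stationary sets in the approachability ideal \cite{Sh420}.

\begin{lemma}\label{far}
If $|T_p|=\rho^{\aleph_0}=\lambda$ and $\rho>\mu^{+3}$, then $\lambda$ has size $\rho$ in $V[G]$.
\end{lemma}
\begin{proof}
Let $\theta=\cf(\lambda)$. In $V$, write $T_p$ as an increasing union $\bigcup_{\xi<\theta}T^\xi$ of sets of size less than $\lambda$. Since $\rho<\lambda$, we may take each $T^\xi$ to be closed under initial segments. Let $\dot g$ name the function from $\rho$ to $\theta$ given by
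\[
g(i)=\min\{\xi:\tau\rest i\in T^\xi\}.
\]
This function is non-decreasing. By Lemma \ref{wide} no $T^\xi$ contains $X$, so $g$ is cofinal in $\theta$. As $\rho$ is regular in $V[G]$, we get $\cf^{V[G]}(\theta)=\rho$. Hence $\theta\geq\rho$, and by Lemma \ref{cof}, $\theta$ has size $\rho$ in $V[G]$.

Work in $V$. For $q\leq p$ let $A(q,i)$ again be the set of $\xi$ such that some $r\leq q$ forces $\dot g(i)=\xi$.

\begin{claim}\label{tail}
For each $q\leq p$ there is $j(q)<\rho$ such that $A(q,i)$ is unbounded in $\theta$ whenever $j(q)\leq i<\rho$.
\end{claim}
\begin{proof}
We have ${}^\omega\rho=\bigcup_{\beta<\rho}{}^\omega\beta$ and $\rho^{\aleph_0}>\rho$. So some infinite cardinal $\nu<\rho$ satisfies $\nu^{\aleph_0}>\rho$, and then $\nu^{\aleph_0}=\rho^{\aleph_0}=\lambda$. Take a $\nu$-scheme $\pi$ with $[\pi]\subseteq T_q$, and let $j(q)<\rho$ bound the lengths of the members of $[\pi]$. For each $\xi<\theta$ there is $t\in[\pi]\setminus T^\xi$. An extension of $q$ which forces $t\subseteq\dot\tau$ forces $\dot g(i)>\xi$ for all $i\geq j(q)$.
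\end{proof}

Let $\sigma=\mu^{+3}$, so that $\sigma<\rho\leq\theta$. Take a club guessing sequence on $S^\sigma_{\mu^+}$ and keep the first $\mu$ elements of each of its members. This gives a family $\mathcal D$ of at most $\sigma$ increasing functions $d\colon\mu\to\sigma$ such that every club in $\sigma$ contains the range of one of them. For each $\gamma\in S^\theta_\sigma$ fix an increasing, continuous and cofinal function $h_\gamma\colon\sigma\to\gamma$. For $\gamma\in S^\rho_\sigma$, $\gamma'\in S^\theta_\sigma$ and $d\in\mathcal D$, let $\dot x_{\gamma,\gamma',d}$ name the set
\[
\big\{\alpha<\mu: g\big(h_\gamma(d(3\alpha+1))\big)>h_{\gamma'}(d(3\alpha+2))\big\},
\]
where $3\alpha$ is the ordinal product $3\cdot\alpha$. There are only $\theta$ triples $(\gamma,\gamma',d)$. So the lemma follows by density from the next claim.

\begin{claim}
For all $q\leq p$ and $x\subseteq\mu$ there are $\gamma,\gamma',d$ and an extension of $q$ which forces $\dot x_{\gamma,\gamma',d}=x$.
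\end{claim}
\begin{proof}
Let $\Sigma$ be a winning strategy for the game of length $\mu+1$. Fix a large regular $\chi$ and a well-ordering $\lhd$ of $H(\chi)$. Take a continuous increasing chain $\langle M_\varepsilon:\varepsilon<\sigma\rangle$ of elementary submodels of $(H(\chi),\in,\lhd)$, each of size $\sigma$, such that:
\begin{itemize}
\item $\sigma+1\subseteq M_0$ and $\mathcal D\subseteq M_0$;
\item $\PP,\Sigma,\dot g,q,x,\rho,\theta$ and the function $j$ of Claim \ref{tail} belong to $M_0$;
\item $\langle M_{\varepsilon'}:\varepsilon'\leq\varepsilon\rangle\in M_{\varepsilon+1}$ for all $\varepsilon<\sigma$.
\end{itemize}
The functions $a(\varepsilon)=\sup(M_\varepsilon\cap\rho)$ and $b(\varepsilon)=\sup(M_\varepsilon\cap\theta)$ are increasing and continuous. Let $\gamma\in S^\rho_\sigma$ and $\gamma'\in S^\theta_\sigma$ be their suprema. On a club in $\sigma$ we have both $a=h_\gamma$ and $b=h_{\gamma'}$. Choose $d\in\mathcal D$ whose range lies in this club, and for $\alpha<\mu$ put
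\[
i_\alpha=a(d(3\alpha+1)),\qquad \xi_\alpha=b(d(3\alpha+2)).
\]

We define positions $u_\alpha$ for $\alpha\leq\mu$. Let $u_0=\langle1_\PP\rangle*q$, and follow $\Sigma$ at limits. Let $u_{\alpha+1}=u_\alpha*r_\alpha$, where $r_\alpha$ is the $\lhd$-least extension of $\bar u_\alpha$ which forces $\dot g(i_\alpha)>\xi_\alpha$ if $\alpha\in x$, and forces $\dot g(i_\alpha)\leq\xi_\alpha$ if $\alpha\notin x$.

We must check that $r_\alpha$ exists, given that the recursion has reached $u_\alpha$. The position $u_\alpha$ is definable from $\langle(i_\beta,\xi_\beta):\beta<\alpha\rangle$ and parameters in $M_0$. This sequence is in turn definable from $\langle M_\varepsilon:\varepsilon\leq d(3\alpha)\rangle$ and parameters in $M_0$, namely $d,\alpha,\rho,\theta$. Hence $u_\alpha\in M_{d(3\alpha+1)}$. It follows that $j(\bar u_\alpha)\leq i_\alpha$, so $A(\bar u_\alpha,i_\alpha)$ has an element above $\xi_\alpha$. Moreover $u_\alpha$ and $i_\alpha$ both belong to $M_{d(3\alpha+2)}$, so $\min A(\bar u_\alpha,i_\alpha)\leq\xi_\alpha$. Thus $r_\alpha$ exists in either case.

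The condition $\bar u_\mu$ is as required.
\end{proof}
This proves Lemma \ref{far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collapse}]
In $V$, code the members of ${}^{<\rho}\Omega$ by ordinals, and let $g(i)$ now be the code of $\tau\rest i$. The proper initial segments of $g$ are in $V$, so Theorem \ref{cover}(b) leaves two cases.

Suppose first that $((\rho^{\aleph_0})^+)^V$ has size $\rho$ in $V[G]$. No $\omega$-sequences were added, so $V[G]\models\rho^{\aleph_0}=\rho$. By Theorem \ref{cover}(a) there is $T\in V$ which contains $X$ and has size $\rho$ in $V[G]$. By Lemma \ref{wide}, $T$ has size at least $\lambda$ in $V$. Hence $\lambda$ has size $\rho$ in $V[G]$.

In the other case $X\subseteq T$ for some $T\in V$ with $|T|\leq\rho^{\aleph_0}$. Strengthening $p$ within $G$, we may assume that $T_p\subseteq T$. Then
\[
\lambda\leq|T_p|\leq\rho^{\aleph_0}\leq\lambda^{\aleph_0}=\lambda,
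\]
and one of Lemmas \ref{near} and \ref{far} applies.
\end{proof}

\begin{corollary}\label{weakpower}
Let $\kappa$ be an uncountable cardinal, let $\PP$ be ${<}\kappa$-strategically closed, and let $G$ be $\PP$-generic over $V$. If $\rho$ is the least length of a new sequence of ordinals, then $(2^{<\kappa})^V$ has size at most $\rho$ in $V[G]$.
\end{corollary}
\begin{proof}
We have $\kappa\leq\rho$. By Theorem \ref{collapse}, $2^{<\kappa}$ is the supremum of at most $\kappa$ ordinals, each of size at most $\rho$ in $V[G]$.
\end{proof}

\section{Consistently, for all uncountable $\kappa$, every $\kappa$-closed forcing which adds a $2^{<\kappa}$-sequence collapses $2^{<\kappa}$}

We turn to statements $(1)$ and $(3)$.

\begin{theorem}\label{main}
Suppose that $GCH$ holds and that there is an $\aleph_{\delta^{++}}$-strong cardinal $\delta$. Then it is consistent that both of the following hold.
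\begin{enumerate}
\item[(a)] Every c.c.c.\ forcing notion adds a real.
\item[(b)] Let $\kappa$ be any uncountable cardinal, and let $\PP$ be a ${<}\kappa$-strategically closed forcing notion of any size. Then $2^{<\kappa}$ is collapsed in every $\PP$-generic extension which contains a new $2^{<\kappa}$-sequence of ordinals.
\end{enumerate}
\end{theorem}

The large cardinal is used only through the following result, which Golshani and Hayut proved by extender based Radin forcing.

\begin{lemma}[{\cite[Lemma 3.4]{GH}}]\label{GHmodel}
Under the hypothesis of Theorem \ref{main}, some generic extension satisfies that $\delta$ is inaccessible and that $2^\mu$ is singular for each infinite cardinal $\mu<\delta$.
\end{lemma}

\begin{lemma}\label{arith}
Suppose that there is no strongly inaccessible cardinal and that $2^\mu$ is singular for every infinite cardinal $\mu$. Then clause \textup{(b)} of Theorem \ref{main} holds.
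\end{lemma}
\begin{proof}
Let $\kappa$ be uncountable. We check that $2^{<\kappa}$ is singular. This is clear if $2^{<\kappa}=2^\mu$ for some $\mu<\kappa$. Otherwise $\cf(2^{<\kappa})=\cf(\kappa)$. If $2^{<\kappa}$ were then regular, we would have $2^{<\kappa}=\cf(\kappa)=\kappa$ and $2^\mu<\kappa$ for all $\mu<\kappa$, so $\kappa$ would be strongly inaccessible.

Now consider an extension as in (b), and let $\rho\leq2^{<\kappa}$ be the least length of a new sequence of ordinals. As $\rho$ is regular, $\rho<2^{<\kappa}$. By Corollary \ref{weakpower}, $2^{<\kappa}$ is collapsed to $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Cut the model of Lemma \ref{GHmodel} at its least strongly inaccessible cardinal. The result is a model $W$ of $ZFC$ which satisfies the hypotheses of Lemma \ref{arith}.

In $W$ let $\nu=2^{\aleph_1}$, so that $\nu^{\aleph_1}=\nu$ and $\cf(\nu)>\aleph_1$. Force with the Solovay--Tennenbaum iteration \cite{ST} of length $\nu$, that is, a finite support iteration of c.c.c.\ forcing notions of size at most $\aleph_1$ in which every name for such a forcing is treated cofinally often. The bookkeeping is possible because $\nu^{\aleph_1}=\nu$. Since $\cf(\nu)>\aleph_1$, each partial order on $\omega_1$, together with any $\aleph_1$ dense sets, appears at an intermediate stage. So the extension $W'$ satisfies $MA_{\aleph_1}$ and has no Souslin trees. By \cite[Theorem 2.1]{GH}, the absence of Souslin trees is equivalent to (a).

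The iteration is c.c.c., has a dense subset of size $\nu$, and adds $\nu$ reals. Hence it preserves cofinalities, and $2^{\aleph_0}=\nu$ in $W'$. For $\mu\geq\aleph_1$, counting names gives
\[
(2^\mu)^W\leq(2^\mu)^{W'}\leq(\nu^\mu)^W=(2^\mu)^W.
\]
So $W'$ still satisfies the hypotheses of Lemma \ref{arith}, and (b) holds there.
\end{proof}

In particular, the bound on the size in statement $(2)$ can be replaced by a chain condition.

\begin{corollary}
In the model of Theorem \ref{main}, let $\kappa$ be uncountable and let $\PP$ be ${<}\kappa$-strategically closed. If $\PP\times\PP$ is $(2^{<\kappa})^+$-c.c., then $\PP$ collapses $2^{<\kappa}$.
\end{corollary}
\begin{proof}
It is enough to see that every $\PP$-generic extension has a new $2^{<\kappa}$-sequence, and for this we use a well-known argument. If it fails, there are a regular $\rho>2^{<\kappa}$ and a condition $p$ forcing that $\dot\tau$ is a new $\rho$-sequence of ordinals whose proper initial segments are in $V$. Given $\beta<\rho$, extend $p$ to decide $\dot\tau\rest\beta$, and consider the first coordinate which this extension leaves undecided. In this way we find increasing $i_\alpha<\rho$ and conditions $q_\alpha,r_\alpha$, for $\alpha<\rho$, such that $q_\alpha$ and $r_\alpha$ force the same value for $\dot\tau\rest i_\alpha$ and different values for $\dot\tau(i_\alpha)$. The pairs $(q_\alpha,r_\alpha)$ form an antichain of size $\rho$ in $\PP\times\PP$, a contradiction.
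\end{proof}

\section{Statement $(3)$ for sequences of other lengths}

We finish by varying the length $2^{<\kappa}$ in statement $(3)$. For sequences of length $\kappa$ there is an exact answer.

\begin{theorem}\label{equiv}
For a regular uncountable cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item[(a)] $2^{<\kappa}>\kappa$.
\item[(b)] Every ${<}\kappa$-strategically closed forcing notion which adds a new $\kappa$-sequence of ordinals collapses a cardinal.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary \ref{weakpower} shows that (a) implies (b). If $2^{<\kappa}=\kappa$, then $\Add(\kappa,1)$ is a counterexample to (b).
\end{proof}

The global form of this statement can be obtained from a smaller large cardinal.

\begin{corollary}
Suppose that $GCH$ holds and that there is a $(\delta+4)$-strong cardinal $\delta$. Then it is consistent that clause \textup{(b)} of Theorem \ref{equiv} holds for all regular uncountable $\kappa$.
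\end{corollary}
\begin{proof}
By Merimovich \cite{M} (see also \cite[Theorem 1.1]{FG}), the hypothesis gives a model in which $2^\mu=\mu^{+3}$ for all infinite $\mu$. Cut it at the first inaccessible cardinal, if there is one. Then every regular uncountable $\kappa$ is a successor cardinal, and $2^{<\kappa}=\kappa^{++}$.
\end{proof}

For longer sequences, the covering theorem shows where a cardinal preserving $\aleph_1$-closed forcing has to come from.

\begin{theorem}\label{trees}
Let $\PP$ be $(\omega+1)$-strategically closed, let $G$ be $\PP$-generic over $V$, and let $\rho$ be the least length of a new sequence of ordinals. Then $V[G]$ contains a new subset of $\rho$. If $V$ and $V[G]$ have the same cardinals, then $\rho\geq2^{\aleph_0}$, and $V[G]$ contains a new cofinal branch through some tree $T\in V$ of height $\rho$ and size at most $\rho^{\aleph_0}$.
\end{theorem}
\begin{proof}
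Let $\tau$ be a new $\rho$-sequence, and apply Theorem \ref{cover}(b) to the codes of its initial segments. If the second alternative holds, then a cardinal is collapsed to $\rho$, and the collapse is coded by a new subset of $\rho$. Otherwise the proper initial segments of $\tau$ lie in a set $T\in V$ of size at most $\rho^{\aleph_0}$. We may take $T$ to be a tree of sequences of length less than $\rho$, and then $\tau$ gives a new cofinal branch. If $k\colon T\to{}^\omega\rho$ is an injection in $V$, the function $(i,n)\mapsto k(\tau\rest i)(n)$ is new and is coded by a subset of $\rho$. Finally, if cardinals are preserved then $\rho\geq2^{\aleph_0}$ by Theorem \ref{collapse}.
\end{proof}

\begin{remark}
The length $2^{<\kappa}$ in Lemma \ref{arith} cannot be increased. By \cite[Section 4]{GH}, if there is no inner model with a Woodin cardinal, then the model of Lemma \ref{GHmodel} has an $\aleph_1$-closed $(2^{\aleph_0})^+$-Souslin tree. Forcing with it adds a new $(2^{\aleph_0})^+$-sequence and preserves all cardinals. Nor can singularity simply be dropped: by \cite[Theorem 5.1]{GH}, it is consistent that $2^\mu>\mu^+$ is regular and that some $\mu^+$-closed forcing of size $2^\mu$ preserves all cardinals. Whether it is consistent that all $\aleph_1$-closed forcing notions collapse cardinals remains open. By Theorem \ref{trees}, this is a question about new branches through trees of regular height $\rho\geq2^{\aleph_0}$ and size at most $\rho^{\aleph_0}$.
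\end{remark}

\end{document}
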